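\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ot}{\mathrm{ot}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casals, Keating and Smith that the Kervaire mapping class of the $4k$--disc contains a symplectomorphism of a non-standard symplectic form. The form is a pull--back by an immersion of the disc, and the symplectomorphism is conjugate to a slowly varying unitary twist, corrected by Moser's method. No contact topology is used.
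\end{abstract}

\title{Exotic symplectomorphisms of immersed discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to deduce the following theorem of Casals, Keating and Smith \cite[Theorem 1.1]{CKS} from Moser's method and classical immersion theory.

\begin{thm}\label{thm:main}
For every $k\geq1$, the disc $D^{4k}$ carries a non-standard symplectic form $\omega_\ot$, with an overtwisted concave end, for which the mapping class $\phi\in\pi_0\Diff(D^{4k},\partial)$ of the Kervaire sphere $\Sigma^{4k+1}$ contains a compactly supported symplectomorphism. In particular, the forgetful map
\[
\pi_0\Symp(D^{4k},\partial;\omega_\ot)\longrightarrow\pi_0\Diff(D^{4k},\partial)
\]
is non--zero for $k\notin\{1,3,7,15,31\}$.
\end{thm}

We model the disc on $X=\R^{4k-1}\times\R$, with last co--ordinate $t$. \emph{Non-standard} means that there is no symplectic embedding into $(\R^{4k},\omega_\st)$. The condition on the end means that $\omega_\ot=d(e^t\alpha_\ot)$ on $\{t\leq0\}$, for an overtwisted contact form $\alpha_\ot$ on $\R^{4k-1}$. To work on a closed disc, restrict to any sufficiently large ball in $X$; the form is still non-standard there.

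In fact the end can be prescribed arbitrarily:

\begin{thm}\label{thm:second}
Let $\omega'$ be any symplectic form on $X$. There is an immersion $\iota:X\to X$, equal to the identity on $\{t\leq0\}$, such that:
\begin{itemize}
\item[1.] the class $\phi$ contains a compactly supported symplectomorphism of $(X,\iota^*\omega')$;
\item[2.] $(X,\iota^*\omega')$ contains an embedded exact Lagrangian torus.
\end{itemize}
\end{thm}

The proof in \cite{CKS} writes $\phi$ as the Milnor--Munkres commutator of two unitary twists $\Phi$ and $\Psi$. This commutator is sliced into a loop of almost contact maps, which is deformed to a loop of contactomorphisms by the parametric $h$--principle of Borman, Eliashberg and Murphy \cite{BEM} and Gray stability, and is then suspended by a symplectic Gromoll map. Courte's appendix to \cite{CKS} shows that the overtwisted symplectization used there realises every smooth mapping class.

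We keep the two unitary twists of \cite{CKS}, but use the conjugate $\Psi^{-1}\Phi\Psi$ in place of the commutator. Then only $\Phi$ has to be made symplectic, and a direct estimate does this for the \emph{standard} form. The other twist is absorbed into the symplectic structure, by extending it to an immersion. Thus the only $h$--principle we need is the one for smooth immersions; the overtwisted $h$--principle, the almost contact homotopies and the Gromoll map all drop out.

Section \ref{sec:twists} introduces the twists and identifies the conjugate with $\phi$. Section \ref{sec:symp} makes $\Phi$ symplectic, and Section \ref{sec:proof} proves both theorems. Section \ref{sec:remarks} comments on the scope of the method.

\section{Milnor--Munkres Twists}\label{sec:twists}

Set $m=2k$. The Kervaire sphere $\Sigma$ is the boundary of the plumbing of two copies of the tangent disc bundle of $S^{m+1}$, or equivalently the link of the $A_2$--singularity. It has order at most two in the group $\Theta_{4k+1}$ of homotopy spheres \cite{KM}, so we may ignore orientations. It is exotic for $k\notin\{1,3,7,15,31\}$, by \cite{KM,Browder,HHR}.

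A compactly supported diffeomorphism of $\R^{4k}$ extends to $S^{4k}$, and gluing two discs along this extension gives its \emph{twisted sphere}. For $k\geq2$ this defines an isomorphism $\pi_0\Diff(D^{4k},\partial)\cong\Theta_{4k+1}$ \cite{Cerf}, and $\phi$ is the class corresponding to $\Sigma$. For $k=1$, the sphere $\Sigma$ is standard and $\phi$ is the trivial class.

\subsection{The two twists}

Let $D\subset\R^{m+1}=\C^k\times\R$ be the unit disc and $S=\partial D$, with $U(k)$ acting on the factor $\C^k$. Stereographic projection identifies $S$ equivariantly with $\R^m\cup\{\infty\}$. We write $\Delta\subset\R^m\subset S$ for the closed unit ball.

The tangent bundle of $S^{2k+1}\subset\C^{k+1}$ is the sum of a trivial real line and a complex bundle of rank $k$. It therefore has a smooth clutching function
\[
A:S\longrightarrow U(k)\subset SO(m+1),
\]
which we take to be the identity matrix outside a compact subset of $\Int\Delta$. For $k=1$ we take $A\equiv I$, so that the symplectomorphism constructed below is the identity. Define
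\[
\Phi(x,y)=(x,A(x)y)\ \text{ on }S\times D,\qquad \Psi(x,y)=(A(y)x,y)\ \text{ on }D\times S.
\]
Both maps restrict to diffeomorphisms of $S\times S$ preserving $\R^m\times S$ and $\Delta\times S$. On $S\times S$, the maps $\Phi$ and
\[
g=\Psi^{-1}\Phi\Psi
\]
have compact support in $\Int\Delta\times S$.

To place these maps in $\R^{4k}=\R^{m+1}\times\R^{m-1}$, let $V=(\R^{m+1}\setminus\{0\})\times\R^{m-1}$. By a \emph{polar chart} we mean a diffeomorphism
\[
\chi:\R^m\times S\longrightarrow V,\qquad\chi(x,y)=(r(x)y,\,v(x)),
\]
where $(r,v):\R^m\to(0,\infty)\times\R^{m-1}$ is a diffeomorphism. We write $\Phi_\chi=\chi\Phi\chi^{-1}$, and likewise $\Psi_\chi$ and $g_\chi$. All three preserve the compact set
\[
K=\chi(\Delta\times S).
\]
The maps $\Phi_\chi$ and $g_\chi$ are supported in $\Int K$, and we extend them to $\R^{4k}$ by the identity.

\subsection{The Kervaire class as a conjugate}

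The next lemma is a variant of Milnor's description of the boundary of a plumbing \cite{Milnor}; see also \cite{Lawson}.

\begin{lemma}\label{lem:kervaire}
For every polar chart $\chi$, the twisted sphere of $g_\chi$ is $\Sigma$.
\end{lemma}

\begin{proof}
The plumbing is obtained from $D\times D$ by attaching two further copies of $D\times D$, one along $S\times D$ by $\Phi$ and the other along $D\times S$ by $\Psi$. Its boundary consists of the two unattached faces, so
\[
\Sigma=(D\times S)\cup_{\Psi^{-1}\Phi}(S\times D)\cong(D\times S)\cup_g(S\times D),
\]
where the diffeomorphism uses that $\Psi$ extends over $D\times S$. Gluing by the identity instead of $g$ gives the standard sphere $\partial(D\times D)$. Hence $\Sigma$ is obtained from the standard sphere by removing $\Delta\times D\subset S\times D$ and gluing it back by $g$ on the face $\Delta\times S$, and by the identity on the other face.

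Round the corners of $\Delta\times D\subset\R^m\times\R^{m+1}$ away from the support of $g$, to get a smooth convex body. This is a disc, whose boundary is identified with $S^{2m}$ by radial projection. By the disc theorem \cite{Palais}, we may regard it as a hemisphere of the standard sphere. So $\Sigma$ is the union of two discs glued by $g$, extended by the identity to $S^{2m}$.

Write $x=(x_1,x')\in\R\times\R^{m-1}$. On $\Delta\times S$, radial projection followed by stereographic projection from the pole $x_1=1$ of $S^{2m}$ is, after reordering co--ordinates,
\[
\chi_0(x,y)=\frac{(y,\,x')}{\sqrt{1+|x|^2}-x_1}.
\]
This formula defines a polar chart, since for fixed $x'$ the denominator is a diffeomorphism $\R\to(0,\infty)$ of the variable $x_1$. This proves the lemma for $\chi_0$.

Finally, any two diffeomorphisms $\R^m\to(0,\infty)\times\R^{m-1}$ are isotopic, up to a reflection of $\R^{m-1}$. An isotopy of polar charts changes $g_\chi$ by a compactly supported isotopy, and a reflection only reverses the orientation of the twisted sphere.
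\end{proof}

\begin{lemma}\label{lem:framing}
For every polar chart $\chi$, the differential $d\Psi_\chi:V\to GL_{4k}(\R)$ is homotopic to the constant map $I$.
\end{lemma}

\begin{proof}
It suffices to restrict to the sphere $\chi(\{0\}\times S)$, which is a deformation retract of $V$. The map $\Psi$ fixes $(0,y)$, and its differential there is $A(y)\oplus\id$ on $\R^m\oplus T_yS$. Hence $d\Psi_\chi$ at $\chi(0,y)$ equals $I$ for $y\notin\Int\Delta$, and equals
\[
G(y)\,(A(y)\oplus I_m)\,G(y)^{-1}\qquad\text{for }y\in\Delta,
\]
where $G(y)$ is the Jacobian matrix at $(0,y)$ of $\chi$ restricted to $\R^m\times\R^m$. Replacing $G(y)$ by $G(sy)$, for $s\in[0,1]$, gives a homotopy to a constant conjugate of $A\oplus I_m:S\to SO(2m)$. This last map is null-homotopic, because it is a clutching function for $TS^{m+1}\oplus\R^{m-1}$, which is trivial as $m\geq2$.
\end{proof}

\section{A symplectic twist}\label{sec:symp}

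Identify $\R^{4k}=\C^k\times(\R\times\R^{m-1})$ with $\C^k\times\C^k$, and let $\omega_\st=d\lambda_\st$ be the standard form. We choose the polar chart so that $A$ varies slowly. Slowing down a family before applying a stability theorem is a device also used in \cite[Section 3]{CKS}, and the logarithmic scale is that of the familiar almost isometric spiral maps, cf.~\cite{John}.

\begin{prop}\label{prop:moser}
There are a polar chart $\chi$ and a symplectomorphism $f$ of $(\R^{4k},\omega_\st)$ which is isotopic to $\Phi_\chi$ through diffeomorphisms supported in $\Int K$.
\end{prop}

\begin{proof}
Choose $\e>0$ such that $\e\|dA\|\leq1/3$ on $\R^m$, in operator norms, and put $\delta=\e e^{-1/\e}$. In the polar chart $\chi(x,y)=(e^{x_1/\e}y,\,x'/\delta)$ we have
\[
\Phi_\chi(w,v)=(A(x)w,\,v),\qquad\text{where}\quad x=x(w,v)=(\e\log|w|,\ \delta v).
\]
On $K$ we have $|w|\leq e^{1/\e}$, so $\delta\leq\e/|w|$ and therefore $\|dx\|\leq\e/|w|$. The differential of $\Phi_\chi$ thus differs from the unitary matrix $A(x)\oplus I$ by a term of norm at most
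\[
\|dA\|\cdot\|dx\|\cdot|w|\leq1/3.
\]
It follows that every tangent vector $\xi\neq0$ satisfies
\[
(\Phi_\chi^*\omega_\st)(\xi,i\xi)\geq\left(1-\tfrac23-\tfrac19\right)|\xi|^2>0.
\]
This also holds outside $K$, where $\Phi_\chi$ is the identity. Consequently the forms
\[
\omega_s=(1-s)\,\omega_\st+s\,\Phi_\chi^*\omega_\st=\omega_\st+s\,d\sigma,\qquad\sigma=\Phi_\chi^*\lambda_\st-\lambda_\st,
\]
tame $i$, and hence are symplectic, for all $s\in[0,1]$.

Following Moser \cite{Moser}, define vector fields $Z_s$ by $\omega_s(Z_s,\cdot)=-\sigma$. They vanish outside the support of $\Phi_\chi$, and their flow $h_s$ satisfies $h_s^*\omega_s=\omega_\st$. Then $\Phi_\chi\circ h_s$ is an isotopy from $\Phi_\chi$ to the symplectomorphism $f=\Phi_\chi\circ h_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\chi$ and $f$ as in Proposition \ref{prop:moser}, and set
\[
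\varphi=\Psi_\chi^{-1}\circ f\circ\Psi_\chi,
\]
extended to $\R^{4k}$ by the identity. This map is supported in $\Int K$ and is isotopic to $g_\chi$ with support in $K$, so it represents $\phi$ by Lemma \ref{lem:kervaire}. On $K$ it preserves the symplectic form $\Psi_\chi^*\omega_\st$. What remains is to extend this form from $K$ to the disc, and we do so by extending the map $\Psi_\chi|_K$.

\subsection{Extending immersions}

We use the immersion theorem for open manifolds, due to Hirsch and Po\'enaru \cite{Hirsch,Poenaru}, in its relative form; see \cite[Section 7.2]{EM}.

\begin{thm}\label{thm:hirsch}
Let $C\subset\R^n$ be a properly embedded $n$--dimensional submanifold with boundary, whose complement is connected and unbounded. Let $j$ be an immersion of a neighbourhood of $C$ into $\R^n$, such that $dj:C\to GL_n(\R)$ is homotopic to a constant map. Then some immersion $\R^n\to\R^n$ agrees with $j$ near $C$.
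\end{thm}

The hypothesis on $dj$ says that it extends to a map $\R^n\to GL_n(\R)$, so that $j$ extends as a formal immersion. By Lemma \ref{lem:framing}, the theorem applies to $C=K$ and $j=\Psi_\chi$. Pulling back $\omega_\st$ by the resulting immersion already gives a symplectic form on $\R^{4k}$ preserved by $\varphi$.

To prescribe the end and to ensure that the form is non-standard, we add two components to $C$: a half-space and a thickened torus. The use of an exact Lagrangian for this purpose is due to Gromov \cite{Gromov}.

\begin{lemma}\label{lem:torus}
A neighbourhood of the torus $L=(S^1)^{m}\subset\C^{m}$ has an immersion $j_L$ into $\C^{m}$ such that $dj_L$ is homotopic to the constant map $I$ and $j_L^*\lambda_\st$ is exact on $L$.
\end{lemma}

\begin{proof}
The curve $\gamma(\theta)=\cos\theta+i\sin3\theta$ has $\int_\gamma\lambda_\st=0$. Linear interpolation from $e^{i\theta}$ to $\gamma$ is a regular homotopy, since $\cos\theta=\cos3\theta=\pm1$ whenever $\sin\theta=0$. Extend $\gamma$ to an orientation-preserving immersion of a thin annulus around $S^1$. The class of its differential in $\pi_1GL_2^+(\R)$ is the difference of the rotation numbers of the two curves, which is zero. Now take the product of $m$ copies.
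\end{proof}

\subsection{The symplectic form}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $T$ be a small closed tubular neighbourhood of $L$. Translate $L$, $T$ and the domain of $j_L$ away from $K$. Let $j$ equal $\Psi_\chi$ near $K$ and $j_L$ near $T$, and let $B\subset\R^{4k}$ be a closed ball whose interior contains $K\cup T\cup j(T)$.

By Darboux's theorem and rescaling, $B$ embeds in $\{t>0\}\subset X$ so that $\omega'$ restricts to $c\,\omega_\st$, for some constant $c>0$. We identify $B$ with its image. Extending $\varphi|_B$ by the identity gives a diffeomorphism of $X$, still denoted $\varphi$, which represents $\phi$ by the disc theorem.

Put $C=K\sqcup T\sqcup\{t\leq0\}$, and let $j$ be the identity near $\{t\leq0\}$. The complement of $C$ is unbounded. It is connected because $K$ and $T$ are disjoint tubular neighbourhoods of closed submanifolds of codimension $m\geq2$. By Lemmas \ref{lem:framing} and \ref{lem:torus}, $dj$ is homotopic to $I$ on each component of $C$. Here it does not matter whether we use the co--ordinates of $B$ or those of $X$, since the Jacobian of the co--ordinate change is defined on the contractible set $B$. Theorem \ref{thm:hirsch} now gives an immersion $\iota:X\to X$ equal to $j$ near $C$.

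The form $\iota^*\omega'$ is symplectic. On $K$ it equals $c\,\Psi_\chi^*\omega_\st$, which $\varphi$ preserves, and outside $K$ the map $\varphi$ is the identity. This proves the first assertion.

For the second, let $\lambda'$ be a primitive of $\omega'$. On $B$ it differs from $c\,\lambda_\st$ by an exact form. By Lemma \ref{lem:torus}, the primitive $\iota^*\lambda'$ of $\iota^*\omega'$ is therefore exact on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:second} to $\omega'=d(e^t\alpha_\ot)$, for any overtwisted contact form $\alpha_\ot$ on $\R^{4k-1}$, and set $\omega_\ot=\iota^*\omega'$. This form has the required end, and $\phi$ contains a compactly supported symplectomorphism of it. The class $\phi$ is non--zero whenever $\Sigma$ is exotic, hence for $k\notin\{1,3,7,15,31\}$.

Any two primitives of $\omega_\ot$ on a ball differ by an exact form. So a symplectic embedding of a ball containing $L$ into $(\R^{4k},\omega_\st)$ would carry $L$ to a closed embedded exact Lagrangian. By Gromov's theorem \cite{Gromov} there is no such submanifold, and thus $\omega_\ot$ is non-standard.
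\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\subsection{The role of the end}

Overtwistedness played no part in the argument. For instance, Theorem \ref{thm:second} applied to $\omega'=\omega_\st$ gives an example which immerses symplectically in standard $\R^{4k}$.

Our form $\omega_\ot$ agrees with the symplectization used in \cite{CKS} on the concave half $\{t\leq0\}$, but we do not claim that the two are globally symplectomorphic. Nor do we recover the further results of \cite{CKS} on contactomorphisms and higher homotopy groups, or Courte's surjectivity theorem.

\subsection{The standard form}

When $\Sigma$ is exotic, the immersion $\iota$ constructed above cannot be an embedding. If it were, it would conjugate $\varphi$ to $f$, and the two maps would have the same twisted sphere. But the proof of Lemma \ref{lem:kervaire} identifies the twisted sphere of $\Phi_\chi$, and so that of $f$, with $(D\times S)\cup_\Phi(S\times D)$. This sphere is standard, because $\Phi$ extends over $S\times D$. The construction therefore does not decide whether $\phi$ contains a symplectomorphism of $\omega_\st$.

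\end{document}
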